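\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[High points of the randomized zeta function up to the maximum]
{High points of the randomized Riemann zeta function:\\ the critical case and the law of the maximum}
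\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G70, 60G57, 11M06}
\keywords{Riemann zeta function, high points, critical multiplicative chaos, extreme values}

\begin{abstract}
We determine the Lebesgue measure of the high points of Harper's random model of the Riemann zeta function at all levels from a positive fraction of the maximum up to the maximum itself. At a linear distance below the maximum, Arguin, Hartung and Kistler proved that this measure, divided by its mean, converges in probability to the mass of a multiplicative chaos. We show that this convergence is almost sure and locally uniform in the level. We then settle the critical case: at every diverging sublinear distance below the maximum, a law of large numbers holds with a different normalization, and the limit is the mass of the critical chaos. At bounded distance, the rescaled measure converges in law. As a consequence, the recentered maximum of the model converges to a randomly shifted Gumbel variable.
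\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

Attach to the primes independent angles $\theta_p$, uniform on $[0,2\pi]$. Harper \cite{Ha} proposed the field
\begin{equation}
X_N(x)=\sum_{p\le N}\frac{\cos(\theta_p-x\log p)}{\sqrt p},\qquad x\in[0,1],
\end{equation}
as a model for $\log|\zeta|$ on a typical unit interval of the critical line. Throughout the paper,
\[
n=\log\log N,\qquad m_n=n-\tfrac34\log n .
\]
Arguin, Belius and Harper \cite{ABH} showed that $\max X_N=m_n+o(\log n)$ in probability. The large values of $X_N$ are closely tied to the random measures
\[
M_{\alpha,N}(dx)=\frac{e^{\alpha X_N(x)}}{\E e^{\alpha X_N(x)}}\,dx .
\]
Their total masses form a positive martingale, whose limit we call $M_\alpha$. Saksman and Webb \cite{SW} coupled $X_N$ with a log-correlated Gaussian field and deduced that the limit is nontrivial for $0<\alpha<2$. At the critical value $\alpha=2$ a further normalization is needed. The resulting critical chaos was constructed for random Euler products in \cite{SW}, and studied further in \cite{GW,HKK}. We use the derivative normalization, which goes back to \cite{DRSV} for Gaussian fields:
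\begin{equation}
D_N=\int_0^1\big(n-X_N(x)\big)\,M_{2,N}(dx).
\end{equation}

\subsection{Main result}

We study the measure of the points above a level $u$,
\[
W_N(u)=\Leb\{x\in[0,1]:X_N(x)>u\}.
\]
Building on ideas from \cite{GKS}, Arguin, Hartung and Kistler \cite[Theorem 1.1]{AHK} proved that for each fixed $0<\alpha<2$,
\begin{equation}\label{eq:AHK}
\frac{W_N(\alpha n/2)}{\E W_N(\alpha n/2)}\to M_\alpha\quad\text{in probability}.
\end{equation}
They left open the critical case $\alpha\to2$ and pointed to its connection with the fluctuations of the maximum. Our result strengthens \eqref{eq:AHK} and covers both of these questions.

\begin{theorem}\label{thm:main}
The following hold as $N\to\infty$.
\begin{enumerate}
\item[(i)] Almost surely, uniformly for $\alpha$ in compact subsets of $(0,2)$,
\[
\frac{W_N(\alpha n/2)}{\E W_N(\alpha n/2)}\to M_\alpha .
\]
\item[(ii)] The variables $D_N$ converge in probability to a limit $D$, with $0<D<\infty$ almost surely. For every deterministic $y=y_N$ with $y\to\infty$ and $y=o(n)$,
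\[
\frac{n}{4y}\cdot\frac{W_N(m_n-y)}{\E W_N(m_n-y)}\to D\quad\text{in probability}.
\]
\item[(iii)] There are a function $\Psi:(0,\infty)\to(0,\infty)$ and a constant $C_*\in(0,\infty)$ such that for all $v\in\R$, $\lambda>0$ and every bounded random variable $Y$,
\begin{align}
\E\big[Y\exp\big(-\lambda\log N\cdot W_N(m_n+v)\big)\big]&\to\E\big[Y\exp(-\Psi(\lambda)e^{-2v}D)\big],\\
\E\big[Y\,\1\{\textstyle\max_{[0,1]}X_N\le m_n+v\}\big]&\to\E\big[Y\exp(-C_*e^{-2v}D)\big].\label{eq:max}
\end{align}
\end{enumerate}
\end{theorem}

Up to passing to subsequences, the theorem describes $W_N(u_N)$ for every sequence of levels with $\liminf u_N/n>0$. In (ii) the distance $y$ may diverge arbitrarily slowly, and the mean exceeds the typical value by a factor of order $n/y$. Taking $Y=1$ in \eqref{eq:max} shows that $\max X_N-m_n$ converges in law to $\frac12\big(\mathsf G+\log(C_*D)\big)$, where $\mathsf G$ is a standard Gumbel variable independent of $D$. This is, for the model, the convergence in law predicted by Fyodorov, Hiary and Keating \cite{FHK}. We do not compute $\Psi$ or $C_*$, and we do not address the conjecture of \cite{AHK} for $\zeta$ itself.

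Convergence of the type \eqref{eq:AHK} was established for general log-correlated fields in the subcritical phase by Junnila, Lambert and Webb \cite{JLW}. For branching processes, analogues of (i) are in \cite{Big,GKS}, and analogues of (ii) are due to Cortines, Hartung and Louidor \cite{CHL} and to Flath \cite{Fl}. The existence of $D$ is expected from the works on critical chaos cited above; here it is a by-product of the proof. Limit laws of the form \eqref{eq:max} are known for branching random walks \cite{Ai}, for Gaussian fields built from a compactly supported kernel \cite{Ma}, for Gaussian fields on lattices \cite{DRZ}, and for the circular $\beta$-ensembles \cite{PZ}. The field $X_N$ belongs to none of these classes. For $\zeta$ on a unit interval, tightness of the recentered maximum is due to Arguin, Bourgade and Radziwi\l\l\ \cite{ABR1,ABR2}. Ouimet \cite{Ou} recently obtained a Gumbel limit, without random shift, for $\zeta$ and its model slightly off the critical line on intervals of length $(\log T)^\theta$ with $\theta>0$, and announced future work on $\theta\le0$.

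\subsection{Outline of the proof}

For (ii) and (iii) we use the coupling of \cite{SW} to pass to a Gaussian field which is a Brownian motion in the scale parameter at each point. We then localise the paths of high points with barriers, following the method of Bramson \cite{Br}. The spatial derivative at a point is independent of the path at that point, so Rice's device of counting crossings controls suprema without chaining (Lemma \ref{lem:upper}). Lemma \ref{lem:first} computes a first moment, conditionally on the low frequencies, in which each high point is weighted by a function of the size of its cluster.

Proposition \ref{prop:second} shows that this moment determines the conditional Laplace transform of the measure of high points. Its proof uses size-biasing, in the spirit of Berman's work on sojourn times \cite{Ber} and of Stein's method for compound Poisson approximation \cite{BCL}. Distant points are not independent in this model, and we decouple them with a Gaussian covariance identity. The same argument gives both (ii), where a single cluster is negligible, and (iii), where it is not.

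Part (i) is proved directly for $X_N$, by adapting Biggins' method of martingales with a complex parameter \cite{Big} (Lemma \ref{lem:complex}). The pieces are assembled in Section \ref{sec:proof}.

\section{First moment estimates}

\subsection{The Gaussian approximation}

We write $\|\cdot\|$ for the supremum norm on $[0,1]$. The prime number theorem gives
\begin{equation}\label{eq:pnt}
s_N:=\sum_{p\le N}\frac1p=n+b_0+O(e^{-10n}),\qquad b_0=0.261\ldots
\end{equation}
In terms of the modified Bessel function $I_0(z)=1+z^2/4+\cdots$, we have
\begin{equation}\label{eq:mgf}
\E e^{zX_N(x)}=\prod_{p\le N}I_0(z/\sqrt p)=:\kappa_N(z)e^{z^2n/4}.
\end{equation}
By \eqref{eq:pnt}, $\kappa_N$ converges locally uniformly to an entire function $\kappa$. The zeros of $I_0$ are purely imaginary, so $\kappa_N$ and $\kappa$ do not vanish for $\Re z>0$.

Let $B$ be a complex Brownian motion with $\E|B_t|^2=t$ and natural filtration $(\FF_t)$. Set
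\[
G_t(x)=\Re\int_0^te^{-ixe^s}dB_s .
\]
This field is smooth in $x$ and has independent increments in $t$, with
\begin{equation}\label{eq:cov}
\Cov\big(G_t(x)-G_s(x),\,G_t(x')-G_s(x')\big)=\frac12\int_s^t\cos\big(e^u(x-x')\big)\,du .
\end{equation}
All real Brownian motions and bridges below have variance $1/2$ per unit time. Their transition density is $p_T(z)=(\pi T)^{-1/2}e^{-z^2/T}$. For fixed $x$, the real part $G_t(x)$ and the imaginary part $\widetilde G_t(x)$ of the stochastic integral are independent Brownian motions, and $\partial_xG_t(x)=\int_0^te^s\,d\widetilde G_s(x)$. Hence
\begin{equation}\label{eq:deriv}
\partial_xG_t(x)\text{ is independent of }(G_s(x))_{s\ge0},\qquad \E|\partial_xG_t(x)|^2\le e^{2t}.
\end{equation}

\begin{lemma}\label{lem:coupling}
One can define $(\theta_p)$, $B$ and a random continuous function $\mathcal E$ on one probability space so that $\|X_N-G_n-\mathcal E\|\to0$ in probability.
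\end{lemma}

\begin{proof}
By \cite[Theorem 1.7]{SW} (see also \cite[Proposition 2.2]{HKK}), the angles can be coupled with independent standard complex Gaussians $g_p$ so that $\sum_{p\le N}(e^{i\theta_p}-g_p)p^{-1/2-ix}$ converges almost surely, uniformly on $[0,1]$. Enlarging the space, take a complex Brownian motion $\widehat B$ whose increment over $(s_p-1/p,s_p]$ is $g_p/\sqrt p$. Put $\omega(s)=\log p$ on this interval. Then
\[
\sum_{p\le N}g_pp^{-1/2-ix}=\int_0^{s_N}e^{-ix\omega(s)}d\widehat B_s,\qquad \omega(s)=e^{s-b_0}+O(e^{-9s}).
\]
For a deterministic kernel $k$, Sobolev's inequality gives
\[
\E\Big\|\int k(s,\cdot)\,d\widehat B_s\Big\|^2\le C\int\big(\|k(s,\cdot)\|^2+\|\partial_xk(s,\cdot)\|^2\big)\,ds .
\]
For $k=e^{-ix\omega(s)}-e^{-ixe^{s-b_0}}$ the integrand on the right is $O(e^{-16s})$. So replacing $\omega(s)$ by $e^{s-b_0}$ produces an error which converges in probability in $C[0,1]$. Next, replacing the upper limit $s_N$ by $n+b_0$ produces an error of mean square $O(e^{-8n})$. Finally we set $B_t=\widehat B_{t+b_0}-\widehat B_{b_0}$ and include the integral over $[0,b_0]$ in $\mathcal E$.
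\end{proof}

\subsection{Barrier estimates}

In the Gaussian arguments, $n$ is an arbitrary large real number and $d(t)=\min(t,n-t)$. A \emph{grid} on a compact interval is a finite subset which contains both endpoints and whose consecutive gaps lie in $[1,4]$. A function $h$ is \emph{admissible} if $|h(t)-h(t')|\le|t-t'|^{1/10}$. Constants and the functions $A+d^{1/10}$ are admissible. Recall that a bridge from $a>0$ to $c>0$ in time $T$ stays positive with probability $\gamma(ac/T)$, where $\gamma(s)=1-e^{-4s}$.

Estimates like the following go back to \cite{Br}. We include a proof to obtain the uniformity that we need.

\begin{lemma}\label{lem:ballot}
Let $b$ be a Brownian bridge from $a$ to $c$ on $[t_1,t_2]$, let $T=t_2-t_1$, and fix a grid on this interval.
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that, for admissible $h$,
\[
\P(b\ge-h\text{ on the grid})\le C\,(1+|a+h(t_1)|)(1+|c+h(t_2)|)/T .
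\]
\item[(b)] Suppose that $[t_1,t_2]\subset[0,n]$, $a\ge\frac12d(t_1)^{1/8}$, $c\ge\frac12d(t_2)^{1/8}$ and $|\vartheta|\le2$. As $s=\min(d(t_1),d(t_2))\to\infty$, uniformly in all other parameters,
\[
\P(b\ge\vartheta d^{1/10}\text{ on the grid})=(1+o(1))\,\gamma(ac/T).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_*(t)$ be the distance from $t$ to $\{t_1,t_2\}$. For a Lipschitz function $g$ which is convex or concave, put $[g]=\int\sqrt{d_*(t)}\,|g''|(dt)$. We first show that for $a>g(t_1)$ and $c>g(t_2)$,
\begin{equation}\label{eq:curved}
\P(b>g\text{ on }[t_1,t_2])=\gamma\Big(\frac{(a-g(t_1))(c-g(t_2))}{T}\Big)e^{O([g]+[g]^2)} .
\end{equation}
After translating time and subtracting a linear function, we may assume that the interval is $[0,T]$ and that $g(0)=g(T)=0$. Let $\bar b=b-\E b$, and let $\E^+$ be the expectation conditioned on $b>0$. By the Cameron--Martin formula and integration by parts, the left side of \eqref{eq:curved} equals
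\[
\gamma(ac/T)\,\E^+\exp\Big(2\int\bar b_t\,g''(dt)-\int g'(t)^2dt\Big).
\]
Here $\int g'^2=2\Var\big(\int\bar b_t\,g''(dt)\big)\le[g]^2$.

Fix $t$ and put $\sigma^2=t(T-t)/T\le d_*(t)$, $a'=a(T-t)/(T\sigma)$ and $c'=ct/(T\sigma)$. Under $\E^+$, the variable $\bar b_t/\sigma$ has density
\[
p_1(z)\,\frac{\gamma(a'z_*)\,\gamma(c'z_*)}{\gamma(a'c')},\qquad z_*=(a'+c'+z)_+ .
\]
By symmetry, assume that $a'\le c'$. If $c'\ge1$, concavity of $\gamma$ bounds the fraction by $\max(1,z_*/c')\le2+|z|$. If $c'<1$, the fraction is at most $Cz_*^2\le C(2+|z|)^2$. Therefore
\[
\E^+\exp\big(\lambda|\bar b_t|/\sqrt{d_*(t)}\big)\le e^{C(\lambda+\lambda^2)},\qquad\lambda\ge0 .
\]
Jensen's inequality for the probability measure $\sqrt{d_*}\,|g''|/[g]$ now gives
\[
\E^+\exp\Big(\pm2\int\bar b_t\,g''(dt)\Big)\le e^{C([g]+[g]^2)}.
\]
The product of these two expectations is at least one, so \eqref{eq:curved} follows.

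Let $b^*$ be $b$ minus the linear interpolation of its grid values. It is independent of those values, and consists of bridges of length at most $4$.

For (a), subtract the chord of $h$, so that $h(t_1)=h(t_2)=0$. Admissibility of the original function gives $h\le2d_*^{1/10}$. We may assume $a,c\ge0$, since otherwise the event is empty. For a large absolute constant $K$, we have $|b^*|\le K(1+d_*)^{1/10}$ everywhere with probability at least $1/2$. Together with the event in (a), this implies $b>g:=-K'(1+d_*)^{1/10}$ everywhere, for an absolute $K'$. Since $[g]\le C$, part (a) follows from \eqref{eq:curved}.

For (b), we have $|b^*|\le\frac12d^{1/10}$ everywhere with probability $1-o(1)$. Together with the event in (b), this implies $b>-3d^{1/10}$ everywhere. Conversely, the event in (b) holds if $b>2d^{1/10}$ everywhere. For both curves $[g]\le Cs^{-2/5}$, because $d_*\le d$ and $d\ge s$ on $[t_1,t_2]$. Moreover $g(t_1)=o(a)$ and $g(t_2)=o(c)$. Since $\gamma((1+\e)z)=(1+O(\e))\gamma(z)$ uniformly in $z>0$, part (b) also follows from \eqref{eq:curved}.
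\end{proof}

We treat two cases together: the \emph{critical case}, where $y=y(n)\to\infty$ and $y=o(n)$, and the \emph{extremal case}, where $y=0$. Put
\begin{equation}\label{eq:w}
\mu=\frac{m_n}{n},\qquad \nu=\mu-\frac yn,\qquad w=(1+y)\,e^{-n+2\mu y-y^2/n}.
\end{equation}
Then $\mu,\nu\to1$ and $e^{-\mu^2n}\sim n^{3/2}e^{-n}$. We take $n$ so large that $\nu\ge3/4$. In particular $w\ge(1+y)e^{-n}$.

Let $S$ be a Brownian motion with drift $\mu$, started at $a$. Let $1\le T\le n$, let $h$ be admissible, and fix a grid on $[0,T]$. By Lemma \ref{lem:ballot}(a),
\begin{multline}\label{eq:basic}
\P_a(S\ge-h\text{ on the grid},\ S_T\in dc)\\
\le C(1+|a+h(0)|)(1+|c+h(T)|)\,\eta_T\,e^{-T+2\mu(c-a)-(c-a)^2/T}\,dc,
\end{multline}
where
\[
\eta_T=T^{-3/2}e^{(1-\mu^2)T}\le\big(n^{T/n}/T\big)^{3/2}\le C .
\]
The last bound holds because $\log(n^{T/n}/T)$ is convex in $T$. For $c=y-v$ we have
\begin{equation}\label{eq:exponent}
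2\mu(c-a)-(c-a)^2/T\le2\mu y-y^2/n-2\nu(a+v).
\end{equation}
Consequently,
\begin{multline}\label{eq:high}
\P_a(S\ge-h\text{ on the grid},\ y-S_T\in dv)\\
\le Cw\,(1+|a+h(0)|)(1+|h(T)-v|)\,\eta_T\,e^{n-T-2\nu(a+v)}\,dv .
\end{multline}

Fix a deterministic $\varphi\in C^1[0,1]$, which will later approximate $\mathcal E$. Constants may depend on $\varphi$. Define
\[
S_t(x)=\mu t-G_t(x)-\varphi(x),\qquad V_n(f)=\frac1w\int_0^1f\big(y-S_n(x)\big)\,dx .
\]
Note that $y-S_n(x)$ is the height of $G_n(x)+\varphi(x)$ above the level $m_n-y$.

\begin{lemma}\label{lem:upper}
Let $\T$ be a grid on $[0,n]$. For $A\ge1$ let
\[
\Omega_A=\{S_t(x)\ge-A-d(t)^{1/10}\text{ for all }x\in[0,1]\text{ and }t\in\T\}.
\]
Then $\P(\Omega_A^c)\le Ce^{-A}$, uniformly in $\T$ and in large $n$. Moreover, for Borel $f\ge0$,
\begin{equation}\label{eq:tight}
\E[V_n(f);\Omega_A]\le C_A\int f(v)(1+|v|)e^{-2\nu v}dv .
\end{equation}
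\end{lemma}

\begin{proof}
We may assume that $A>\|\varphi\|$. Put $A_t=A+d(t)^{1/10}$, and suppose that $t>0$ is the first grid time at which the inequality fails for some $x$. Then either $S_t(0)\le1-A_t$, or $x\mapsto S_t(x)$ crosses the interval $J_t=[-A_t,1-A_t]$. Since $\E e^{-2\mu S_t(0)}\le C$, the first alternative has probability at most $Ce^{-2\mu A_t}$. In the second,
\[
\int_0^1|\partial_xS_t(x)|\,\1\{S_t(x)\in J_t,\ S_s(x)\ge-A_s\text{ for all }s\in\T\cap[0,t]\}\,dx\ge1 .
\]
By \eqref{eq:deriv} and \eqref{eq:basic}, this integral has mean at most $Ce^t\cdot Ae^{-t-2\mu A_t}$. Summing over $t\in\T$ proves the first claim. The second is \eqref{eq:high} with $T=n$.
\end{proof}

The low frequencies will enter through the following $\FF_q$-measurable objects:
\begin{gather*}
a_q(x)=q-G_q(x)-\varphi(x),\qquad \UU=\{x\in(0,1):a_q(x)>q^{1/8}\},\\
\Pi(x)=a_q(x)e^{q-2a_q(x)}\1_\UU(x),\qquad Z_q=\int_0^1\Pi(x)\,dx,\\
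R_q=\int_{[0,1]\setminus\UU}\big(q^{1/8}+|a_q(x)|\big)e^{q-2a_q(x)}dx .
\end{gather*}

\begin{lemma}\label{lem:Z}
As $q\to\infty$, the variables $Z_q$ are tight, while $R_q\to0$ and $\min_{[0,1]}a_q\to\infty$ in probability.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:upper} with $n=q$. On $\Omega_A$ we have $\min a_q\ge\frac34\log q-A$, and $a_t(x)\ge-A-\min(t,q-t)^{1/10}$ at all grid times. Under the probability measure with density $e^{2G_q(x)-q}$, the process $(a_t(x))_{t\le q}$ is a Brownian motion without drift. Lemma \ref{lem:ballot}(a) therefore gives, for $F\ge0$,
\[
\E\Big[\int_0^1F(a_q(x))e^{q-2a_q(x)}dx;\Omega_A\Big]\le C_Aq^{-3/2}\int_{-A}^\infty F(c)(1+|c|)e^{-c^2/(2q)}dc .
\]
Hence $\E[Z_q;\Omega_A]\le C_A$ and $\E[R_q;\Omega_A]\le C_Aq^{-9/8}$.
\end{proof}

\subsection{Localisation}

Fix a smooth $f\ge0$ supported in $[-L,L]$. Fix also a smooth $\psi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Constants may depend on both.

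We use two parameters $r\ge4$ and $q\ge r+1$. Limits are taken in the order $n\to\infty$, then $q\to\infty$, then $r\to\infty$. Let $\T$ be the grid obtained by cutting each of
\[
[0,q],\quad[q,n-q],\quad[n-q,n-r],\quad[n-r,n]
\]
into equal pieces, their number being the integer part of the length. Its gaps lie in $[1,2]$. Sums and conditions indexed by $t$ refer to $t\in\T$, and $t^-$ is the grid point preceding $t$. Define
\[
\beta(t)=d(t)^{1/10}\quad(q\le t\le n-r),\qquad\beta(t)=-r\quad(n-r<t\le n),
\]
and the smoothly truncated quantities
\begin{equation}\label{eq:xi}
\xi(x)=\frac1w\,f\big(y-S_n(x)\big)\,\psi\Big(\sum_{t\ge q}e^{\beta(t)-S_t(x)}\Big)\1_\UU(x),\qquad \widehat V=\int_0^1\xi(x)\,dx\le V_n(f).
\end{equation}
The variable $\xi(x)$ vanishes outside the event
\[
\GG(x)=\{x\in\UU,\ S_t(x)\ge\beta(t)\text{ for all }t\ge q,\ |y-S_n(x)|\le L\}.
\]

We write $\P_q$ and $\E_q$ for conditioning on $\FF_q$. In conditional estimates, the function $a_q$ is fixed, and $S_q\to a_q$ uniformly as $n\to\infty$. These estimates are asserted for $n$ beyond a threshold which may depend on $a_q,q,r,A$. Their constants are deterministic, and do not depend on $n,q,r,A$ or the points involved, except as shown by subscripts. We write $o_q(1)$ for a quantity bounded by a deterministic function which tends to $0$ as $q\to\infty$, for fixed $r$ and $A$. We write $o_r(1)$ for one which tends to $0$ as $r\to\infty$ in the same sense, uniformly in $q$, for fixed $A$.

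For example, \eqref{eq:high} with $h=r$ and $T=n-q$ gives
\begin{equation}\label{eq:one}
\P_q(\GG(x))\le Cr^2w\,\Pi(x),\qquad\E_q\xi(x)\le Cr^2\,\Pi(x).
\end{equation}
The next lemma shows that the paths of high points keep away from the barrier. For $A\ge1$ and $j\in\{r,q\}$ put
\begin{align*}
\BB_A(x)&=\{S_t(x)\ge-A-d(t)^{1/10}\text{ for all }t\ge q,\ |y-S_n(x)|\le L\},\\
\RR_j(x)&=\{S_t(x)\ge2d(t)^{1/10}\text{ for all }q\le t\le n-j,\ S_{n-j}(x)>j^{1/8}\}.
\end{align*}

\begin{lemma}\label{lem:local}
For $x\in\UU$ and $j\in\{r,q\}$,
\begin{equation}\label{eq:repel}
\P_q\big(\BB_A(x)\setminus\RR_j(x)\big)\le o_j(1)\,w\,\Pi(x).
\end{equation}
Moreover, for every $\e>0$,
\begin{equation}\label{eq:trunc}
\lim_{r\to\infty}\limsup_{q\to\infty}\limsup_{n\to\infty}\P\big(V_n(f)-\widehat V>\e\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:high}, for every $x\in[0,1]$,
\begin{equation}\label{eq:BA}
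\P_q(\BB_A(x))\le C_Aw\,\big(q^{1/8}+|a_q(x)|\big)e^{q-2a_q(x)} .
\end{equation}
For $x\in\UU$ the right side is at most $2C_Aw\,\Pi(x)$.

Let $x\in\UU$, and split according to $c=S_{n-j}(x)$. First consider $-A-j^{1/10}\le c\le j^{1/8}$. Apply \eqref{eq:basic} on $[q,n-j]$ and \eqref{eq:high} on $[n-j,n]$. Since $\eta_j\to j^{-3/2}$ and $\mu-\nu\to0$, these values contribute at most
\[
C_Aw\,\Pi(x)\,j^{-3/2}\int_{-A-j^{1/10}}^{j^{1/8}}(1+c+A+j^{1/10})^2dc\le C_Aj^{-9/8}w\,\Pi(x).
\]
Now condition on a value $c>j^{1/8}$ and on the path after time $n-j$. On $[q,n-j]$ the path is a bridge, and for large $j$ the barrier $-A-d^{1/10}$ lies between $-2d^{1/10}$ and $2d^{1/10}$. By Lemma \ref{lem:ballot}(b), the probabilities of staying above any two of these three barriers have ratio $1+o_j(1)$. So these values of $c$ contribute $o_j(1)\P_q(\BB_A(x))$. This proves \eqref{eq:repel}.

On $\BB_A(x)\cap\RR_r(x)$, the argument of $\psi$ in \eqref{eq:xi} is at most
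\[
2\sum_{k\ge0}e^{-(r+k)^{1/10}}+re^{-r+A+r^{1/10}},
\]
which is less than $1/2$ for large $r$. On $\Omega_A$, every point which contributes to $V_n(f)$ satisfies $\BB_A(x)$. Hence \eqref{eq:repel} and \eqref{eq:BA} give
\[
\E_q[V_n(f)-\widehat V;\Omega_A]\le o_r(1)Z_q+C_AR_q .
\]
Apply Markov's inequality conditionally, then Fatou's lemma and Lemma \ref{lem:Z}. The iterated upper limit in \eqref{eq:trunc} is at most $Ce^{-A}$ by Lemma \ref{lem:upper}, and $A$ is arbitrary.
\end{proof}

\subsection{The conditional first moment}

Extend $\xi$ by zero outside $[0,1]$. The mass of the cluster around $x$ is
\[
V^0(x)=\int_{|x'-x|\le e^{r-n}}\xi(x')\,dx'\le\frac{Ce^r}{1+y}.
\]
Let $\tau(s)=\int_0^1e^{-\lambda s}d\lambda$. This function is $1$-Lipschitz and bounded by $1$ on $[0,\infty)$. Put
\[
\Lambda=\int_0^1\E_q\big[\xi(x)\,\tau(V^0(x))\big]\,dx .
\]

\begin{lemma}\label{lem:first}
There are deterministic numbers $\Theta_{q,r}(f)\ge0$, not depending on $\varphi$, such that
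\[
\limsup_{n\to\infty}|\Lambda-\Theta_{q,r}(f)Z_q|\le o_q(1)Z_q .
\]
In the critical case, $\Theta_{q,r}(f)=\frac4{\sqrt\pi}\int f(v)e^{-2v}dv$.
\end{lemma}

\begin{proof}
Fix $x\in\UU$. Since $\UU$ is open, it contains all points $x'=x+ze^{-n}$ with $|z|\le e^r$ once $n$ is large. Let $t_*=n-q$. We replace the path of $x'$ up to time $t_*$ by that of $x$. For $t\ge t_*$ define
\begin{gather*}
\widetilde S_t(z)=S_{t_*}(x)+S_t(x')-S_{t_*}(x'),\qquad
F(z)=f\big(y-\widetilde S_n(z)\big)\,\psi\Big(\sum_{t>t_*}e^{\beta(t)-\widetilde S_t(z)}\Big),\\
H=F(0)\,\tau\Big(\frac{e^{-n}}w\int_{|z|\le e^r}F(z)\,dz\Big).
\end{gather*}

\emph{Step 1.} We show that for large $n$,
\begin{equation}\label{eq:freeze}
\E_q\big|w\,\xi(x)\tau(V^0(x))-H\1_{\RR_q(x)}\big|\le o_q(1)\,w\,\Pi(x).
\end{equation}
Both terms are bounded and vanish outside $\GG(x)\subset\BB_r(x)$. By \eqref{eq:repel} with $A=r$ and $j=q$, it suffices to work on $\GG(x)\cap\RR_q(x)$. There the terms with $t\le t_*$ in \eqref{eq:xi} add up to $o_q(1)$, so $|w\xi(x)-F(0)|\le o_q(1)$. In the critical case, both arguments of $\tau$ tend to $0$ uniformly, and \eqref{eq:freeze} follows from \eqref{eq:one}.

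In the extremal case $w=e^{-n}$. Put
\[
\delta=\sup_{|x'-x|\le e^{r-n}}\ \max_{q\le t\le t_*}|S_t(x')-S_t(x)| .
\]
The functions $f$, $\psi$ and $s\mapsto\psi(e^s)$ are bounded and Lipschitz. Treating $\delta\le1$ and $\delta>1$ separately, we find that $|w\xi(x')-F(z)|\le C\delta+o_q(1)$ on $\RR_q(x)$. So the difference in \eqref{eq:freeze} is at most $C_r\delta+o_q(1)$ there, and it remains to bound $\E_q[\delta;\GG(x)]$.

Let $Y_t=G_t-G_{t^-}$. With a term $o(1)$, as $n\to\infty$, for the oscillation of $S_q$,
\[
\delta\le o(1)+\sum_{q<t\le t_*}\int_{|x'-x|\le e^{r-n}}|\partial_xY_t(x')|\,dx' .
\]
The variable $\partial_xY_t(x')$ is centered Gaussian with variance at most $e^{2t}$. By Gaussian regression, its conditional absolute mean given $(S_s(x))_{s\in\T}$ is at most
\[
Ce^t(1+|Y_t(x)|)\le Ce^t\big(1+|S_t(x)|+|S_{t^-}(x)|\big).
\]
For $q<t\le t_*$, applying \eqref{eq:basic} with $h=r$ on $[q,t]$ and on $[t,n]$ gives
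\[
\E_q[|S_t(x)|;\GG(x)]\le C_rw\,\Pi(x)\int(1+|c|)^3e^{-c^2/(2(n-t))}dc\le C_r(n-t)^2w\,\Pi(x).
\]
The final bound also holds for $t=q$, by \eqref{eq:one}. Summing over $t$, we get $\E_q[\delta;\GG(x)]\le C_rq^2e^{-q}w\,\Pi(x)$ for large $n$. This proves \eqref{eq:freeze}.

\emph{Step 2.} The variable $H$ depends only on $S_{t_*}(x)$ and on the increments of $B$ after $t_*$. Let $H_n(c)$ be its mean when $S_{t_*}(x)=y+c$. Since $H\le f(y-S_n(x))$, we have $H_n(c)\le C_qe^{-c^2/(2q)}$.

By \eqref{eq:cov}, the law of the field
\[
(G_{n-s}-G_{n-q})(x+ze^{-n}),\qquad0\le s\le q,\ z\in\R,
\]
depends on neither $n$ nor $x$. Seen from the endpoint $n$, the grid and the function $\beta$ on $(t_*,n]$ do not depend on $n$ either. In the extremal case, $H_n$ therefore depends on $n$ only through $\mu$, and does so continuously. Thus it converges pointwise to a function $H_\infty$ which depends on neither $x$ nor $\varphi$. In the critical case, the factors $\psi$ and $\tau$ tend to $1$, so $H_n(c)\to H_\infty(c)=\E f(G_q(0)-q-c)$.

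Put $T=n-2q$ and $a=S_q(x)$. By the Markov property and Lemma \ref{lem:ballot}(b),
\[
\frac{\E_q[H;\RR_q(x)]}{w}=(1+o_q(1))\int_{y+c>q^{1/8}}\frac{p_T(y+c-a-\mu T)}{w}\,\gamma\Big(\frac{a(y+c)}T\Big)H_n(c)\,dc .
\]
For fixed $c$, since $y=o(n)$,
\[
\frac{p_T(y+c-a-\mu T)}w\sim\frac{n\,e^{2q+2c-2a_q(x)}}{\sqrt\pi\,(1+y)},\qquad\gamma\Big(\frac{a(y+c)}T\Big)\sim\frac{4a_q(x)(y+c)}n .
\]
Dominated convergence applies, by \eqref{eq:exponent}, the bound $\gamma(s)\le4s$ and the Gaussian decay of $H_n$. So the integral tends to $\Theta_{q,r}(f)\Pi(x)$, where
\[
\Theta_{q,r}(f)=\frac4{\sqrt\pi}\int_\R e^{q+2c}H_\infty(c)\,dc
\qquad\text{or}\qquad
\Theta_{q,r}(f)=\frac4{\sqrt\pi}\int_{q^{1/8}}^\infty c\,e^{q+2c}H_\infty(c)\,dc
\]
in the critical and the extremal case respectively. In the critical case, $\E e^{2G_q(0)}=e^q$ gives the stated value.

Combining the two steps,
\[
\limsup_{n\to\infty}\big|\E_q[\xi(x)\tau(V^0(x))]-\Theta_{q,r}(f)\Pi(x)\big|\le o_q(1)\big(1+\Theta_{q,r}(f)\big)\Pi(x).
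\]
By \eqref{eq:one}, this forces $\Theta_{q,r}(f)\le Cr^2$ for large $q$. The bound \eqref{eq:one} also lets us integrate over $x$ by Fatou's lemma, which completes the proof.
\end{proof}

\section{Branching approximation and second moment estimates}

\subsection{Decoupling the increments}

For $0<v_1<v_2$ we have $|\int_{v_1}^{v_2}v^{-1}\cos v\,dv|\le2/v_1$. Thus \eqref{eq:cov} gives, for $s<t$,
\begin{equation}\label{eq:decay}
\big|\Cov\big(G_t(x)-G_s(x),\,G_t(x')-G_s(x')\big)\big|\le\frac{e^{-s}}{|x-x'|}.
\end{equation}
So the paths of $x$ and $x'$ branch at about time $\log(1/|x-x'|)$.

We need a two-point bound which also holds after partial resampling. Let $B'$ be an independent copy of $B$, and let $\sigma\in[0,1]$. Let $B^\sigma$ agree with $B$ up to time $q$, and satisfy $dB^\sigma=\sigma\,dB+\sqrt{1-\sigma^2}\,dB'$ afterwards. A superscript $\sigma$ marks objects built from $B^\sigma$. The proof below removes correlations by slightly increasing variances. A related device is used in \cite{ABR2}.

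\begin{lemma}\label{lem:two}
Let $\ell\in\T\cap[q,n-r]$, $|x-x'|\ge e^{-\ell}$ and $\sigma\in[0,1]$. Uniformly in these parameters,
\[
\P_q\big(\GG(x)\cap\GG^\sigma(x')\big)\le Cr^4w^2\,\Pi(x)\,e^{\ell-d(\ell)^{1/10}} .
\]
\end{lemma}

\begin{proof}
Let $\rho_t$ be the covariance of the increments of $S(x)$ and $S^\sigma(x')$ over $(t^-,t]$. Then $2|\rho_t|\le t-t^-$, and $\sum_{t>\ell}|\rho_t|<2$ by \eqref{eq:decay}. For each $t>\ell$, add to this pair of increments an independent Gaussian vector with mean and covariance
\[
2\mu|\rho_t|\begin{pmatrix}1\\1\end{pmatrix},\qquad\begin{pmatrix}|\rho_t|&-\rho_t\\-\rho_t&|\rho_t|\end{pmatrix}.
\]
By Kolmogorov's inequality, with probability at least $1/2$ all partial sums of the added vectors have both coordinates in $[-10,10]$. This event is independent of the original paths.

The modified increments after time $\ell$ are all independent. Each is distributed as the increment of a Brownian motion with drift $\mu$ over a time $t-t^-+2|\rho_t|\in[1,4]$. Hence the first modified path, from time $q$ on, is such a Brownian motion sampled on a grid of total length in $[n-q,n-q+4]$. The increments of the second path after $\ell$ give another one, of total length in $[n-\ell,n-\ell+4]$. They are independent of the whole first modified path and of $S^\sigma_\ell(x')$. Both lengths are at most $n$.

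Suppose that $\GG(x)\cap\GG^\sigma(x')$ holds and that the partial sums are bounded as above. Then both modified paths stay above $-r-10$ and end within $L+10$ of $y$. In addition $S^\sigma_\ell(x')\ge d(\ell)^{1/10}$. Two applications of \eqref{eq:high} bound the probability in the lemma by
\[
Cr^2w\,\Pi(x)\cdot\sup_{a\ge d(\ell)^{1/10}}Cw\,r(r+a)e^{\ell-2\nu a}.
\]
Since $\nu\ge3/4$, we have $(r+a)e^{-2\nu a}\le Cre^{-a}$ for $a\ge0$, and the claim follows.
\end{proof}

\subsection{Second moment computation}

\begin{proposition}\label{prop:second}
For large $n$ we have $\E_q\widehat V^2\le C_{q,r}Z_q$ and
\[
\big|\E_qe^{-\widehat V}-e^{-\Lambda}\big|\le\big(o_r(1)+o_q(1)\big)Z_q .
\]
\end{proposition}

\begin{proof}
For each $x$ write $\widehat V=V^0(x)+V^1(x)+V^2(x)$. Here $V^1(x)$ is the integral of $\xi(x')$ over $e^{r-n}<|x'-x|<e^{-q}$, and $V^2(x)$ is the integral over $|x'-x|\ge e^{-q}$. For $0\le\lambda\le1$ let $\Phi(\lambda)=\E_qe^{-\lambda\widehat V}$. Then
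\begin{equation}\label{eq:size}
-\Phi'(\lambda)=\int_0^1\E_q\big[\xi(x)e^{-\lambda(V^0(x)+V^1(x)+V^2(x))}\big]\,dx .
\end{equation}
We simplify the integrand in three steps.

\emph{Step 1: removing $V^1$.} Split its domain into the sets $e^{-\ell}\le|x'-x|<e^{-\ell^-}$, for $\ell\in\T\cap(q,n-r]$. Each has measure at most $Ce^{-\ell}$. Lemma \ref{lem:two} with $\sigma=1$ gives
\begin{equation}\label{eq:mid}
\E_q[\xi(x)V^1(x)]\le Cr^4\,\Pi(x)\sum_{q<\ell\le n-r}e^{-d(\ell)^{1/10}}=o_r(1)\,\Pi(x).
\end{equation}
This bounds the error made by deleting $V^1(x)$ from the integrand of \eqref{eq:size}.

\emph{Step 2: decoupling $V^2$.} We use the Gaussian covariance identity, see \cite{HPS}. Let $\mathbf g$ be a centered Gaussian vector with covariance matrix $\Sigma$, let $\mathbf g'$ be an independent copy, and let $F_1,F_2$ be smooth with bounded derivatives. Then
\[
\Cov\big(F_1(\mathbf g),F_2(\mathbf g)\big)=\int_0^1\sum_{i,j}\Sigma_{ij}\,\E\big[\partial_iF_1(\mathbf g)\,\partial_jF_2(\sigma\mathbf g+\sqrt{1-\sigma^2}\,\mathbf g')\big]\,d\sigma .
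\]
We apply this under $\P_q$ to $F_1=\xi(x)e^{-\lambda V^0(x)}$ and $F_2=e^{-\lambda V^2(x)}$, as functions of the variables $G_t(\cdot)-G_q(\cdot)$ with $t>q$. To have finitely many variables, approximate Lebesgue measure on each domain of integration, intersected with $\UU$, weakly by finitely supported measures on that set. Apart from the fixed factor $\1_\UU$, the function $\xi$ is bounded and continuous on $[0,1]$. Hence the estimate below passes to the limit.

Since $s\psi'(s)$ is bounded and vanishes for $s\ge1$,
\[
\sum_{t>q}\Big|\frac{\partial\xi(x')}{\partial S_t(x')}\Big|\le\frac Cw\,\1_{\GG(x')} .
\]
Using $w\ge e^{-n}$, we see that the gradient of $F_1$ has $\ell^1$-norm at most $Ce^rw^{-1}\1_{\GG(x)}$. It involves only points within $e^{r-n}$ of $x$. By \eqref{eq:decay}, for large $n$, the covariance between a variable at such a point and a variable at a point $x'$ with $|x'-x|\ge e^{-q}$ is at most $2e^{-q}/|x-x'|$ in absolute value. Lemma \ref{lem:two} with $\ell=q$ now gives
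\begin{align}
|\Cov_q(F_1,F_2)|&\le\frac{Ce^r}{w^2}\int_0^1\int_{e^{-q}\le|x'-x|\le1}\frac{e^{-q}}{|x-x'|}\,\P_q\big(\GG(x)\cap\GG^\sigma(x')\big)\,dx'\,d\sigma\notag\\
&\le C_r\,q\,e^{-q^{1/10}}\,\Pi(x).\label{eq:far}
\end{align}

\emph{Step 3: restoring $\widehat V$.} By the definition of $\UU$, we have $\Pi\le e^{q-q^{1/8}}$. So \eqref{eq:one} gives
\begin{equation}\label{eq:restore}
0\le\E_qF_2-\Phi(\lambda)\le\E_q[V^0(x)+V^1(x)]\le Cr^2e^{-q^{1/8}},\qquad\E_qF_1\le Cr^2\,\Pi(x).
\end{equation}

Insert \eqref{eq:mid}, \eqref{eq:far} and \eqref{eq:restore} in \eqref{eq:size}. With $\Lambda(\lambda)=\int_0^1\E_q[\xi(x)e^{-\lambda V^0(x)}]\,dx\ge0$, we obtain
\[
|\Phi'(\lambda)+\Lambda(\lambda)\Phi(\lambda)|\le\big(o_r(1)+o_q(1)\big)Z_q,\qquad0\le\lambda\le1 .
\]
Multiply by $\exp(-\int_\lambda^1\Lambda(s)\,ds)\le1$ and integrate. Since $\Phi(0)=1$ and $\int_0^1\Lambda(\lambda)\,d\lambda=\Lambda$, this gives the estimate for $\E_qe^{-\widehat V}$.

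Finally, $\E_q\widehat V^2=\int_0^1\E_q[\xi(x)(V^0+V^1+V^2)(x)]\,dx$. The three terms are bounded by $C_{q,r}Z_q$, using respectively $V^0\le Ce^r$ with \eqref{eq:one}, the bound \eqref{eq:mid}, and Lemma \ref{lem:two} with $\ell=q$.
\end{proof}

\subsection{Second moments with a complex parameter}

We return to $X_N$ to prepare for part (i) of the theorem. For $\Re z>0$ let
\[
M_N(z)=\int_0^1\frac{e^{zX_N(x)}}{\E e^{zX_N(x)}}\,dx .
\]
This is a martingale in $N$, and it is analytic in $z$.

\begin{lemma}\label{lem:complex}
For every compact interval $J\subset(0,2)$ there is $c>0$ such that the following hold almost surely. The functions $M_N(\alpha+i\lambda)$ converge uniformly for $\alpha\in J$ and $\lambda^2\le2c$. For each $K$ there is a finite random $C$ such that, for all large $N$,
\begin{equation}\label{eq:dom}
|M_N(\alpha+i\lambda)|\,e^{-\lambda^2n/4}\le C\big(e^{-\lambda^2n/8}+e^{-cn/2}\big),\qquad\alpha\in J,\ |\lambda|\le K .
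\end{equation}
\end{lemma}

\begin{proof}
Let $N_k=\exp(e^k)$, write $X=X_{N_k}$, and let $\mathcal A_k=\{\max X\le(1+\e)k\}$. We have
\[
\max e^{2X}\le\int_0^1(1+2|X'(x)|)e^{2X(x)}dx .
\]
Under the probability measure with density proportional to $e^{2X(x)}$, the angles $\theta_p-x\log p$ are independent and symmetric. Under this measure $X'(x)$ is therefore centered, with variance at most $\sum_{p\le N_k}(\log p)^2/p\le Ce^{2k}$. Together with \eqref{eq:mgf}, this gives $\E\max e^{2X}\le Ce^{2k}$. Hence $\P(\mathcal A_k^c)\le Ce^{-2\e k}$.

Let $z=\alpha+i\lambda$, where $|\lambda|\le K+1$ and $\alpha$ lies in a fixed compact neighbourhood of $J$ in $(0,2)$. Put
\[
\Delta_k(z)=\max_{N_k\le N\le N_{k+1}}|M_N(z)-M_{N_k}(z)| .
\]
Let $Q(x)$ be $\exp(z(X_{N_{k+1}}-X_{N_k})(x))$ divided by its mean. Expanding the factor of each prime, we get
\[
\E\big[Q(x)\overline{Q(x')}\big]=\exp\Big(\frac{|z|^2}2\sum_{N_k<p\le N_{k+1}}\frac{\cos((x-x')\log p)}p+O(e^{-k})\Big).
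\]
By \eqref{eq:pnt}, the sum equals $\int_k^{k+1}\cos(e^s(x-x'))\,ds+O(e^{-k})$. As in \eqref{eq:decay}, it follows that
\[
\big|\E[Q(x)\overline{Q(x')}]-1\big|\le C\min\big(1,e^{-k}/|x-x'|\big).
\]
The integral of the right side over $x'$ is at most $Cke^{-k}$. Doob's inequality, the bound $2|ab|\le|a|^2+|b|^2$ and \eqref{eq:mgf} yield
\[
\E\big[\Delta_k(z)^2\,\big|\,(\theta_p)_{p\le N_k}\big]\le Cke^{-k}\int_0^1e^{2\alpha X(x)-(\alpha^2-\lambda^2)k/2}dx .
\]
On $\mathcal A_k$ we have $e^{2\alpha X}\le e^{\alpha(1+\e)k}e^{\alpha X}$. Therefore
\[
\E\big[\Delta_k(z)^2e^{-\lambda^2k/2};\mathcal A_k\big]\le Ck\,e^{-((1-\alpha/2)^2-\alpha\e)k}\le Ce^{-4ck},
\]
where $\e,c>0$ are chosen small, depending only on $J$.

The function $\Delta_k^2$ is subharmonic, and $e^{-\lambda^2k/2}$ varies by a bounded factor on discs of radius $1/k$. The mean value inequality on these discs gives, for large $k$,
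\[
\E\Big[\sup_{\alpha\in J,\,|\lambda|\le K}\Delta_k(z)^2e^{-\lambda^2k/2};\mathcal A_k\Big]\le Ck^2e^{-4ck}.
\]
By the Borel--Cantelli lemma, almost surely $\Delta_k(z)\le Ce^{-ck+\lambda^2k/4}$ on this rectangle for all $k$, with a finite random $C$. This holds simultaneously for all integers $K$. For $\lambda^2\le2c$ the bound is summable, which gives the uniform convergence. In general, it bounds the left side of \eqref{eq:dom} by $C\sum_{0\le k\le n}e^{-ck-\lambda^2(n-k)/4}$. Splitting this sum at $k=n/2$ gives \eqref{eq:dom}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Subcritical levels}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\alpha_N\to\alpha>0$ and $u=\alpha_Nn/2$. Define a positive measure $\varrho_N$ on $\R$ by
\[
\int h\,d\varrho_N=\sqrt{\pi n}\,e^{u^2/n}\int_0^1h(X_N(x)-u)\,e^{\alpha_N(X_N(x)-u)}dx .
\]
Let $h$ be continuous and integrable, and suppose that $\hat h(\lambda)=\int h(v)e^{-i\lambda v}dv$ has compact support. By Fourier inversion and \eqref{eq:mgf},
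\[
\int h\,d\varrho_N=\sqrt{\frac n{4\pi}}\int\hat h(\lambda)\,e^{-\lambda^2n/4}\,\kappa_N(\alpha_N+i\lambda)\,M_N(\alpha_N+i\lambda)\,d\lambda .
\]
Substitute $\lambda=s/\sqrt n$. Since $\E M_N(z)=1$, the mean of this expression tends to $\kappa(\alpha)\int h$. If all $\alpha_N$ lie in a compact interval $J\subset(0,2)$, then on the event of Lemma \ref{lem:complex} the expression itself tends to $\kappa(\alpha)M_\alpha\int h$.

For every $a>0$, the function $e^{-av}\1_{v>0}$ has a majorant and a minorant of the above type whose integrals are arbitrarily close to $1/a$, see \cite{GV}. Use a majorant for $a=\alpha-\e$ and a minorant for $a=\alpha+\e$, and let $\e\to0$. We obtain, for every $\alpha>0$,
\begin{equation}\label{eq:mean}
\E W_N(u)\sim\frac{\kappa(\alpha)}{\alpha\sqrt{\pi n}}\,e^{-u^2/n}\qquad\text{whenever }2u/n\to\alpha .
\end{equation}
In the same way, $W_N(u)/\E W_N(u)\to M_\alpha$ on the event of Lemma \ref{lem:complex}. That event does not depend on the sequence $(\alpha_N)\subset J$, and on it $\alpha\mapsto M_\alpha$ is continuous on $J$. By compactness, the convergence is uniform on $J$. Countably many intervals $J$ exhaust $(0,2)$, so (i) follows.
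\end{proof}

\subsection{Critical and extremal levels}

We first conclude for the Gaussian field. For $\varphi\in C^1[0,1]$ put
\[
D^\varphi_t=\int_0^1a_t(x)e^{t-2a_t(x)}dx,\qquad U_n^\varphi=V_n(\1_{(0,\infty)})=\frac1w\Leb\{G_n+\varphi>m_n-y\}.
\]

\begin{proposition}\label{prop:gauss}
Let $\varphi\in C^1[0,1]$.
\begin{enumerate}
\item[(a)] As $t\to\infty$, $D_t^\varphi$ converges in probability to a limit $D^\varphi\in(0,\infty)$. For constants $v$ we have $D^{\varphi+v}=e^{2v}D^\varphi$.
\item[(b)] In the critical case, $U^\varphi_n\to\frac2{\sqrt\pi}D^\varphi$ in probability.
\item[(c)] In the extremal case, there are $\Psi_0(\lambda),C_0\in(0,\infty)$, not depending on $\varphi$, such that for $\lambda>0$ and every bounded random variable $Y$,
\begin{align}
\E\big[Ye^{-\lambda U_n^\varphi}\big]&\to\E\big[Ye^{-\Psi_0(\lambda)D^\varphi}\big],\label{eq:gU}\\
\E\big[Y;\max(G_n+\varphi)\le m_n\big]&\to\E\big[Ye^{-C_0D^\varphi}\big].\label{eq:gmax}
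\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\ge0$ be smooth with compact support. Combine \eqref{eq:trunc}, Lemma \ref{lem:first} and Proposition \ref{prop:second}. By Fatou's lemma and the tightness of $Z_q$, in both cases
\begin{equation}\label{eq:key}
\lim_{r\to\infty}\limsup_{q\to\infty}\limsup_{n\to\infty}\E\big|\E_qe^{-V_n(f)}-e^{-\Theta_{q,r}(f)Z_q}\big|=0 .
\end{equation}
Choose also smooth, compactly supported functions $f_k\ge0$ which increase to $\1_{(0,\infty)}$. By Lemma \ref{lem:upper}, the variables $V_n(f)$ and $U_n^\varphi$ are tight, and
\begin{equation}\label{eq:fk}
\lim_{k\to\infty}\limsup_{n\to\infty}\P\big(U_n^\varphi-V_n(f_k)>\e\big)=0\qquad(\e>0).
\end{equation}

\emph{The critical case.} Take $f\ne0$. Here $\Theta=\Theta_{q,r}(f)$ is positive, linear in $f$, and independent of $q$ and $r$. Expanding the square and applying \eqref{eq:key} to $f$ and $2f$, we get
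\[
\lim_{q\to\infty}\limsup_{n\to\infty}\E\big(e^{-V_n(f)}-e^{-\Theta Z_q}\big)^2=0 .
\]
So $e^{-\Theta Z_q}$ is Cauchy in $L^2$. Since $Z_q$ is tight, it converges in probability to a finite limit $D^\varphi\ge0$, and $V_n(f)\to\Theta D^\varphi$ in probability. Together with \eqref{eq:fk}, this proves (b). As $|D_q^\varphi-Z_q|\le R_q$, Lemma \ref{lem:Z} gives $D_q^\varphi\to D^\varphi$. The formula for $D^{\varphi+v}$ follows because $\min a_q\to\infty$.

\emph{Positivity of $D^\varphi$.} Remain in the critical case. By Lemma \ref{lem:first} we can fix $r$ and $q$ so that $\liminf_n\E_q\widehat V\ge\Theta Z_q/2$. We also have $\E_q\widehat V^2\le C_{q,r}Z_q$ and $\P(Z_q>0)>0$. By the Paley--Zygmund inequality, $V_n(f)\ge\widehat V$ does not tend to $0$ in probability. Hence $\P(D^\varphi>0)>0$.

Choose a deterministic sequence of times $t$ along which $D^\varphi_t\to D^\varphi$ and $\min a_t\to\infty$ almost surely. Fix $s$. Since $G_s+\varphi$ is bounded on $[0,1]$, the ratio of $D_t^\varphi$ to
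\[
\int_0^1\big(t-G_t(x)+G_s(x)\big)e^{2(G_t(x)-G_s(x))-t}dx
\]
eventually stays between two positive random constants along this sequence. So, up to a null set, the event $\{D^\varphi>0\}\in\FF_\infty$ is independent of $\FF_s$ for every $s$. Its probability is therefore $0$ or $1$, and (a) follows.

\emph{The extremal case.} We know that $Z_q/D^\varphi\to1$ in probability, and $|e^{-\Theta a}-e^{-\Theta b}|\le|\log(a/b)|$ for all $\Theta\ge0$ and $a,b>0$. So we may replace $Z_q$ by $D^\varphi$ in \eqref{eq:key}. Choose $r_j,q_j\to\infty$ along which the upper limit in $n$ tends to $0$, both for $\varphi$ and for the zero function. Passing to a subsequence, assume that $\Theta_{q_j,r_j}(f)\to\Theta(f)\in[0,\infty]$. For bounded $Y$ which is $\FF_s$-measurable for some $s$, we obtain
\begin{equation}\label{eq:stable}
\E\big[Ye^{-V_n(f)}\big]\to\E\big[Ye^{-\Theta(f)D^\varphi}\big].
\end{equation}
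This extends to all bounded $Y$ by approximating $\E[Y|\FF_\infty]$ in $L^1$. The same relation for the zero function and $Y=1$ determines $\Theta(f)$, because $0<D^0<\infty$. Thus $\Theta(f)$ does not depend on $\varphi$, and it is nondecreasing in $f$.

By \eqref{eq:stable} and \eqref{eq:fk}, \eqref{eq:gU} holds with $\Psi_0(\lambda)=\lim_k\Theta(\lambda f_k)$. This number is finite by tightness. Suppose that it is zero. Taking $\varphi$ constant, we find that $e^n\Leb\{G_n>m_n-v\}\to0$ in probability for each fixed $v$. The same then holds for some $v=y(n)$ which tends to infinity slowly enough. Since $w\ge e^{-n}$, this contradicts (a) and (b). So $\Psi_0(\lambda)>0$.

\emph{The maximum.} Let $C_0=\lim_{\lambda\to\infty}\Psi_0(\lambda)\in(0,\infty]$. We may assume that $Y\ge0$. If $\max(G_n+\varphi)\le m_n$, then $U_n^\varphi=0$. So \eqref{eq:gU} gives
\[
\limsup_{n\to\infty}\E[Y;\max(G_n+\varphi)\le m_n]\le\E\big[Ye^{-C_0D^\varphi}\big].
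\]
By Lemma \ref{lem:upper}, $\P(\max G_n\le m_n+A)\ge1/2$ for large $A$. Taking $\varphi=-A$ shows that $C_0<\infty$.

For the lower bound, fix $0<\e<1$. Suppose that $\min S_n<-\e$ and $S_n(0)\ge0$. Then $S_n$ crosses $(-\e,0)$, and the Cauchy--Schwarz inequality gives
\[
\e^2\le U_n^\varphi\,Q_n,\qquad Q_n=e^{-n}\int_0^1|\partial_xS_n(x)|^2\,\1\{-1<S_n(x)<0\}\,dx .
\]
By \eqref{eq:deriv} and \eqref{eq:high}, $\E[Q_n;\Omega_A]\le C_A$. So $Q_n$ is tight. Since also $\P(S_n(0)<0)\to0$, we conclude that
\[
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\E\big[e^{-\lambda U_n^\varphi};\max(G_n+\varphi)>m_n+\e\big]=0 .
\]
With \eqref{eq:gU}, this yields
\[
\liminf_{n\to\infty}\E[Y;\max(G_n+\varphi)\le m_n+\e]\ge\E\big[Ye^{-C_0D^\varphi}\big].
\]
Apply this with $\varphi+\e$ in place of $\varphi$, and let $\e\to0$. This proves \eqref{eq:gmax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
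We work on the space of Lemma \ref{lem:coupling}. Fix $\e>0$. By separability, there are a countable measurable partition $(\Omega^i)$ of this space and deterministic functions $\varphi_i\in C^1[0,1]$ with $\|\mathcal E-\varphi_i\|<\e$ on $\Omega^i$. On $\Omega^i$, outside an event whose probability tends to $0$,
\begin{equation}\label{eq:sandwich}
G_n+\varphi_i-2\e\le X_N\le G_n+\varphi_i+2\e\quad\text{on }[0,1].
\end{equation}
By \eqref{eq:mgf},
\[
\widetilde D_N:=\kappa_N(2)D_N=\int_0^1(n-X_N(x))e^{2X_N(x)-n}dx .
\]
Recall that $\min(n-G_n)\to\infty$ in probability. By \eqref{eq:sandwich} and Proposition \ref{prop:gauss}(a), the ratio $\widetilde D_N/D^{\varphi_i}$ lies in $[e^{-5\e},e^{5\e}]$ on $\Omega^i$, outside an event whose probability tends to $0$. Since $\e$ is arbitrary, $\widetilde D_N$ is Cauchy in probability. Its limit $\widetilde D$ satisfies
\begin{equation}\label{eq:Dclose}
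e^{-5\e}D^{\varphi_i}\le\widetilde D\le e^{5\e}D^{\varphi_i}\quad\text{almost surely on }\Omega^i .
\end{equation}
Thus $D_N\to D:=\widetilde D/\kappa(2)\in(0,\infty)$ in probability.

Let $y\to\infty$ with $y=o(n)$, and put $u=m_n-y$. When \eqref{eq:sandwich} holds, $W_N(u)/w$ lies between $U_n^{\varphi_i-2\e}$ and $U_n^{\varphi_i+2\e}$. Use Proposition \ref{prop:gauss}(b) and \eqref{eq:Dclose}, and let $\e\to0$. This gives
\[
\frac{W_N(u)}w\to\frac2{\sqrt\pi}\,\kappa(2)D\quad\text{in probability}.
\]
By \eqref{eq:w}, $w\sim yn^{-3/2}e^{-u^2/n}$. Hence \eqref{eq:mean} with $\alpha=2$ gives
\[
\frac w{\E W_N(u)}\sim\frac{2\sqrt\pi}{\kappa(2)}\cdot\frac yn .
\]
Multiplying the last two displays proves (ii).

For (iii) we have $w=1/\log N$, and we may assume that $Y\ge0$. Both $W_N(m_n+v)$ and $\max X_N$ are monotone in the field. Apply Proposition \ref{prop:gauss}(c) to the functions $\varphi_i-v\pm2\e$ and the variables $Y\1_{\Omega^i}$. Use \eqref{eq:sandwich} and \eqref{eq:Dclose}, sum over $i$ by dominated convergence, and let $\e\to0$. This gives (iii) with $\Psi=\kappa(2)\Psi_0$ and $C_*=\kappa(2)C_0$.
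\end{proof}

\end{document}
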